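\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title[Robust persistence in quasimonotone parabolic PFDEs]{Necessary and sufficient conditions for robust persistence in quasimonotone parabolic systems with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
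We study persistence above a compact invariant set for non-autonomous quasimonotone parabolic systems with delay and a $C^1$ reaction term. Robust strict persistence is characterized by Lyapunov exponents, with no minimality or flow extension. If the set is uniquely ergodic and solutions are bounded, uniform persistence is robust if and only if every ergodic measure on the boundary of the positive cone is linearly unstable. This last equivalence is shown to fail for general minimal sets.
\end{abstract}
\keywords{Skew-product semiflows, parabolic equations with delay, ergodic measures, Lyapunov exponents, uniform and strict persistence}
\maketitle

\section{Introduction}\noindent
This paper deals with families of parabolic partial functional differential equations (PFDEs) with a finite delay, driven by a flow on a compact metric space $\W$, under Neumann, Robin or Dirichlet boundary conditions. A quasimonotone reaction term makes the induced skew-product semiflow preserve the order. Given a compact invariant set $K$, one then asks whether solutions starting above $K$ end up at a definite distance from it, either in all components (uniform persistence) or in at least one (strict persistence).

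Our starting point is the main result of Obaya and Sanz~\cite[Theorem~5.4]{OS}. There $K$ is minimal and has a flow extension, and the reaction term and its derivatives satisfy H\"older and Lipschitz conditions. The linearization along $K$ is put in block triangular form, and positivity of the principal spectra of certain diagonal blocks is proved to be sufficient for each kind of persistence. The selection of blocks, which we also use, goes back to Novo et al.~\cite{NOS} and Obaya and Sanz~\cite{OS16}. For linear ordinary and delay equations over a minimal flow, and for almost periodic Nicholson systems, the conditions are known to be necessary too~\cite{OS16,OS18}. For general nonlinear systems they are not: a species which declines near $K$ may be sustained by the others once these have grown.

Criteria that take this effect into account belong to the theory of robust permanence. For smooth Kolmogorov ODEs, robust permanence requires that every ergodic measure on the boundary can be invaded by a missing species; see Schreiber~\cite{S00} and Hofbauer and Schreiber~\cite{HS10}. This is not sufficient in general. Hofbauer and Schreiber~\cite{HS22} prove sufficiency when the invasion rates are nonzero, their signs are the same for all ergodic measures in a face, and the resulting invasion graph is acyclic. Sufficient conditions for non-autonomous parabolic Kolmogorov systems are due to Mierczy\'nski et al.~\cite{MSZ}. We prove that for quasimonotone systems over a uniquely ergodic set the analogous necessary condition is already sufficient, with no Kolmogorov structure and no assumption on signs or cycles.

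The paper is arranged as follows. Section~\ref{s2} collects two tools from ergodic theory. In Section~\ref{s3} a change of variables brings the three boundary conditions to a common form. In Section~\ref{s4} we compute several growth rates of a cooperative linear family. These rates take the place of the continuous separations used in~\cite{OS}, which is why minimality, the flow extension and the additional regularity can be dropped.

Section~\ref{s5} contains the main results. Theorem~\ref{tA} extends both criteria of~\cite{OS} to arbitrary compact invariant sets and $C^1$ reaction terms. It also shows that the second criterion is equivalent to robust strict persistence, and that the first is the best one that depends only on the linearization along $K$. Theorem~\ref{tB} characterizes robust uniform persistence when solutions are bounded and $K$ is uniquely ergodic, as is $\W\times\{0\}$ in any almost periodic model. Finally, Theorem~\ref{tC} shows that this characterization is false if $K$ is only assumed to be minimal. For general $K$ we thus obtain a necessary condition and a sufficient condition for robust uniform persistence, but not a single condition that is both.

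\section{Some preliminaries}\label{s2}\noindent
Let $(t,p)\mapsto p{\cdot}t$ be a continuous semiflow on a compact metric space $K$. Measures are Borel probability measures, and ergodic measures are understood to be invariant. The semiflow is \emph{uniquely ergodic} if it has only one invariant measure.

We call a continuous map $m\colon\R_+\times K\to(0,\infty)$ \emph{supermultiplicative} if $m(t+s,p)\ge m(t,p{\cdot}s)\,m(s,p)$ and $|\log m(t,p)|/(1+t)$ is bounded. For $\mu$ ergodic, Kingman's subadditive ergodic theorem gives
\[
\chi(m,\mu):=\lim_{t\to\infty}\frac1t\int\log m(t,\cdot)\,d\mu=\lim_{t\to\infty}\frac1t\log m(t,p)\quad\text{for $\mu$-a.e. }p.
\]
Fix $T>0$. Cutting $[0,t]$ at the points of $r+T\Z$ and averaging over $r\in[0,T]$, we find a constant $c_T$ such that
\begin{equation}\label{cut}
\log m(t,p)\ge\frac1T\int_0^t\log m(T,p{\cdot}s)\,ds-c_T,\qquad t\ge0,\ p\in K.
\end{equation}
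The next result is a form of the semi-uniform ergodic theorem of Schreiber~\cite{S98} and Sturman and Stark~\cite{SS}.

\begin{lema}\label{lunif}
For a supermultiplicative $m$ the following are equivalent:
\begin{itemize}
\item[(a)] $\chi(m,\mu)>0$ for every ergodic $\mu$;
\item[(b)] $m(t,p)\to\infty$ as $t\to\infty$, for every $p\in K$;
\item[(c)] $m(t,p)\to\infty$ as $t\to\infty$, uniformly on $K$.
\end{itemize}
\end{lema}
\begin{proof}
Suppose that each $p$ has a $t\ge1$ with $m(t,p)>1$. By compactness there are $T,q>1$ such that each $p$ has a $t\in[1,T]$ with $m(t,p)\ge q$. Then $m(t,p)\ge c\,q^{t/T}$ for some $c>0$, and (a), (b), (c) hold.

Otherwise $m(t,p)\le1$ for some $p$ and all $t\ge1$, so (b) and (c) fail. A weak limit point $\nu$ of $t^{-1}\int_0^t\delta_{p{\cdot}s}\,ds$ is invariant, and $\int\log m(T,\cdot)\,d\nu\le0$ for all $T$ by~\eqref{cut}. Hence some ergodic component $\mu$ of $\nu$ has $\chi(m,\mu)\le0$.
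\end{proof}

\begin{lema}\label{lweight}
Let $K$ carry a uniquely ergodic flow with invariant measure $\mu$. For all $T>0$ outside a countable set, the map $p\mapsto p{\cdot}T$ is uniquely ergodic. For such a $T$, if $r\colon K\to(0,\infty)$ is continuous and $\int\log r\,d\mu>0$, there are $q>1$ and a continuous $\rho\colon K\to(0,\infty)$ with $r(p)\,\rho(p)\ge q^2\rho(p{\cdot}T)$ on $K$.
\end{lema}
\begin{proof}
Except for countably many $T$, $\mu$ is ergodic for the time-$T$ map (Pugh and Shub~\cite{PS}). If $\nu$ is invariant for this map, the average of its translates over $[0,T]$ is $\mu$. So some translate gives full measure to the $\mu$-generic points of the map. That translate equals $\mu$, whence $\nu=\mu$.

Birkhoff averages of continuous functions then converge uniformly, so there are $N$ and $q>1$ with $N^{-1}\sum_{k=0}^{N-1}\log r(p{\cdot}kT)\ge2\log q$ on $K$. It suffices to take $\log\rho(p)=-\sum_{k=0}^{N-1}\big(1-\frac{k+1}N\big)\log r(p{\cdot}kT)$.
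\end{proof}

\section{The skew-product semiflow above a compact invariant set}\label{s3}\noindent
Let $\w{\cdot}t$ be a continuous flow on a compact metric space $\W$, and let $U$ be a bounded, connected, open subset of a Euclidean space, with smooth boundary. For $\w\in\W$, $i=1,\dots,n$ and constants $d_i>0$, consider
\begin{equation}\label{family}
\frac{\partial y_i}{\partial t}=d_i\Delta y_i+f_i(\w{\cdot}t,x,y(t,x),y(t-1,x)),\qquad t>0,\ x\in U.
\end{equation}
On $\partial U$ we impose either $y_i=0$ for all $i$, or $\alpha_i(x)y_i+\partial y_i/\partial n=0$ for all $i$, with smooth $\alpha_i\ge0$. We assume:
\begin{itemize}
\item[(H1)] $f(\w,x,y,\wit y)$ and its first derivatives in $(y,\wit y)$ are continuous on $\W\times\bar U\times\R^{2n}$.
\end{itemize}
As in~\cite[Section~3]{OS}, mild solutions define a local skew-product semiflow $\tau$ on $\W\times C_\gamma$, where $C_\gamma=C([-1,0],E^\gamma)$. In the Neumann and Robin cases $E^\gamma=C(\bar U,\R^n)$. In the Dirichlet case $E^\gamma$ is a fractional power space of the Laplacian, embedded in the $C^1$ maps that vanish on $\partial U$.

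Fix a compact set $K\subset\W\times C_\gamma$ with $\tau_t(K)=K$ for $t\ge0$. Write $p=(\w,\varphi)$ for its points and $p{\cdot}t=\tau_t(p)$. Quasimonotonicity is needed only above $K$:
\begin{itemize}
\item[(H2)] $\partial f_i/\partial y_j\ge0$ for $i\ne j$ and $\partial f_i/\partial\wit y_j\ge0$ for all $i,j$, at each point $(\w,x,y,\wit y)$ with $y\ge\varphi(0,x)$ and $\wit y\ge\varphi(-1,x)$ for some $(\w,\varphi)\in K$.
\end{itemize}

\subsection{A common form for the three boundary conditions}
Let $A_i$ be $d_i\Delta$ with its boundary condition, and $e_i$ a positive principal eigenfunction, $A_ie_i=-\sigma_ie_i$. In the Dirichlet case we take $e_1=\dots=e_n$. The operators $P_i(t)z=e^{\sigma_it}e_i^{-1}e^{tA_i}(e_iz)$ form a positive, strongly continuous semigroup on $C(\bar U)$, compact for $t>0$, with $P_i(t)1=1$. In the Dirichlet case this holds because, by Hopf's lemma, division by $e_1$ is bounded from $E^\gamma$ to the continuous maps; strong continuity is checked on smooth $z$ and extends by density.

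Put $\av z=\int_Uz\,e_1^2\,dx\big/\int_Ue_1^2\,dx$. For each $t>0$ there is a $k_t\ge1$ such that
\begin{equation}\label{IU}
k_t^{-1}\av z\le P_i(t)z\le k_t\av z\qquad\text{for }z\ge0.
\end{equation}
Indeed, Neumann and Robin heat kernels are continuous and positive on $\bar U\times\bar U$. The Dirichlet heat kernel at time $t$ lies between two positive multiples of $e_1(x)e_1(x')$ (Davies and Simon~\cite{DS}).

Let $y^p$ be the solution through $p\in K$. We write any other solution for the same $\w$ as $y=y^p+ev$, where $ev=(e_iv_i)_i$. With $P=\operatorname{diag}(P_i)$, we get
\begin{equation}\label{eq}
v(t)=P(t)v(0)+\int_0^tP(t-s)\,g(p{\cdot}s,\cdot,v(s),v(s-1))\,ds,
\end{equation}
where $g_i(p,x,v,\wit v)$ is
\[
-\sigma_iv_i+\frac{f_i(\w,x,\varphi(0,x)+e(x)v,\varphi(-1,x)+e(x)\wit v)-f_i(\w,x,\varphi(0,x),\varphi(-1,x))}{e_i(x)}.
\]
In the Dirichlet case the mean value formula extends $g$ and its derivatives continuously to $x\in\partial U$.

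Thus $g$ belongs to the class $\G=\G(K)$ of maps $K\times\bar U\times\R^{2n}\to\R^n$ that have the regularity in (H1), vanish at $(v,\wit v)=0$, and satisfy the inequalities in (H2) on $\R^{2n}_+$. We give $\G$ the topology of uniform convergence of the derivatives in $(v,\wit v)$ on compact sets. This class makes sense over any compact semiflow $K$. The \emph{linear part} of $g$ is the element $\ell=D_vg(p,x,0,0)\,v+D_{\wit v}g(p,x,0,0)\,\wit v$ of $\G$.

Let $C=C([-1,0]\times\bar U,\R^n)$, with the maximum norm and the cone $C_+$ of nonnegative maps. By $\min\phi$ we mean the minimum over all variables and components, and $\phi\gg0$ means $\min\phi>0$. For $I\subset\{1,\dots,n\}$, $\one_I$ is the constant map with components $1$ in $I$ and $0$ elsewhere. We write $\one_i$ when $I=\{i\}$, and $\one$ when $I$ is the full set. For $h\in\G$, let $u^h(t,p,\phi)=v_t$, where $v_t(s)=v(t+s)$ and $v$ solves~\eqref{eq} with $h$ in place of $g$ and $v_0=\phi$. Put $u=u^g$.

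We use the following standard properties; see Travis and Webb~\cite{TW}, Martin and Smith~\cite{MS} and~\cite[Sections~3 and~4]{OS}.
\begin{itemize}
\item[(P1)] Solutions exist as long as they are bounded. They are $C^1$ in $\phi$, and the derivative solves the variational equation. Both $u^h$ and $D_\phi u^h\,\psi$ are continuous in $(t,p,\phi,h)$ on their open domain. For each $R$, the values $u(2,p,\phi)$ of solutions bounded by $R$ on $[-1,2]$ form a relatively compact set.
\item[(P2)] If $0\le\phi\le\psi$, then $0\le u^h(t,p,\phi)\le u^h(t,p,\psi)$ while the latter exists. This remains true if a nonnegative continuous forcing term is added to the equation of the larger solution.
\item[(P3)] The difference $w\ge0$ of two ordered nonnegative solutions satisfies $w_i(t+s)\ge e^{-Ls}P_i(s)w_i(t)$, where $L$ bounds the derivatives of $h$ on a box containing their values.
\end{itemize}
The last two follow on rewriting~\eqref{eq} with the semigroup $e^{-Lt}P(t)$ and the nondecreasing nonlinearity $h+Lv$. By (P3) and~\eqref{IU}, if $w_i(t)\ne0$ then $w_i(t+s)\gg0$ for all $s>0$.

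\subsection{Persistence and robustness}
The definitions concern solutions which exist for all $t\ge0$.

\begin{defi}\label{dpers}
Let $h\in\G$.

(i) $h$ is \emph{uniformly persistent} (\emph{u-persistent}) if there is a $\delta>0$ such that, for all $p\in K$ and $\phi\gg0$, $u^h(t,p,\phi)\ge\delta\one$ for all large $t$.

(ii) $h$ is \emph{$s_*$-persistent} if there is a $\delta>0$ such that, for all $p\in K$ and $\phi\ge0$ with $\phi(0)\ne0$, and for every large $t$, $u^h(t,p,\phi)\ge\delta\one_i$ for some $i$. It is \emph{strictly persistent at $0$} (\emph{$s_0$-persistent}) if $i$ can be taken independent of $t$.

(iii) Any of these properties holds \emph{robustly} for $g$ if it holds for all $h$ in a neighborhood of $g$ in $\G$.
\end{defi}

For $h=g$, u-persistence and $s_0$-persistence are the properties of $\tau$ above $K$ in~\cite[Definition~5.3]{OS}. Indeed, $e$ is interior to the cone of $C_\gamma$. Moreover, by (P2) and (P3), it is enough to test the data $s\one$ and $s\one_i$, and a permanent nonzero lower bound yields one of the form $\delta\one_i$. The perturbations in (iii) are the $C^1$-small quasimonotone ones which keep the solutions in $K$; they may depend on $p\in K$.

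Two perturbations will be needed. The first is
\begin{equation}\label{damp}
g^\ep(p,x,v,\wit v)=g(p,x,v,e^{-\ep}\wit v)-\ep v,\qquad\ep\ge0.
\end{equation}
It tends to $g$ in $\G$ as $\ep\to0$. If $v(t)$ solves the equation for a linear $\ell$, then $e^{-\ep t}v(t)$ solves the equation for $\ell^\ep$. The second is given by the next lemma.

\begin{lema}\label{llin}
Every neighborhood of $g$ in $\G$ contains a map that coincides with $\ell$ for $(v,\wit v)$ in a neighborhood of $0$.
\end{lema}
\begin{proof}
Write $z=(v,\wit v)$. Take $\vartheta\in C^1(\R,[0,1])$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $\eta>0$ put $\Theta(z)=\prod_k\vartheta(z_k/\eta)$ and $\ep_\eta=\eta^{-1}\sup\{|\ell-g|_\infty:|z|_\infty\le2\eta\}$, so that $\ep_\eta\to0$ as $\eta\to0$. Define
\[
h_i=g_i+\Theta\,(\ell_i-g_i)+\ep_\eta\sum_{k=1}^{2n}\int_0^{z_k}|\vartheta'(s/\eta)|\,ds.
\]
Then $h=\ell$ for $|z|_\infty\le\eta$. Also, $\partial_kh_i$ equals $(1-\Theta)\partial_kg_i+\Theta\,\partial_k\ell_i$ plus a term in $[0,2\ep_\eta\|\vartheta'\|_\infty]$. Hence $h\in\G$, and $h\to g$ as $\eta\to0$.
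\end{proof}

\section{Cooperative linear semiflows and their Lyapunov exponents}\label{s4}\noindent
In this section $K$ is any compact semiflow and $\ell\in\G(K)$ is linear, with
$\ell_i=\sum_j(a_{ij}(p,x)v_j+b_{ij}(p,x)\wit v_j)$. Write $\Phi(t,p)\phi=u^\ell(t,p,\phi)$. For a nonempty set of indices $I$, let $\Phi_I$ be the solution operator of the subsystem with coefficients $a_{ij},b_{ij}$, $i,j\in I$. By (P2), the part $v^I=(v_i)_{i\in I}$ of a nonnegative solution satisfies $v^I_{t+s}\ge\Phi_I(t,p{\cdot}s)v^I_s$.

For an ergodic $\mu$, let $\Gamma_\mu$ be the directed graph on $\{1,\dots,n\}$ with an edge $j\to i$ when $i\ne j$ and $a_{ij}+b_{ij}$ does not vanish identically on $\supp\mu\times\bar U$. Its strongly connected components are called \emph{classes}. A class is a \emph{source} if no edge enters it, and a \emph{sink} if no edge leaves it. Every index can be reached from a source and leads to a sink, paths of length zero being allowed. We consider the $\mu$-a.e.\ constant limits
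\[
\lambda(\mu)=\lim_{t\to\infty}\frac{\log\|\Phi(t,p)\|}t,\qquad\lambda_I(\mu)=\lim_{t\to\infty}\frac{\log\|\Phi_I(t,p)\|}t.
\]
By positivity, these operator norms are attained at $\one$.

Growth from below is measured by
\[
m(t,p)=\min\Phi(t,p)\one,\quad m_I(t,p)=\min\Phi_I(t,p)\one,\quad m_*(t,p)=\min_i\sum_jN_{ji}(t,p),
\]
where $N_{ji}(t,p)=\min\,(\Phi(t,p)\one_i)_j$. All three are supermultiplicative. For $m_*$ this follows from the entrywise inequality $N(t+s,p)\ge N(t,p{\cdot}s)N(s,p)$.

Let $v\ge0$ be a solution along the orbit of $p$, and put $\underline v_i(t)=\min_xv_i(t,x)$. There are $L,c>0$, depending only on $\ell$, such that for $t,s\ge0$ and $i\ne j$,
\begin{gather}
\underline v_i(t+s)\ge e^{-Ls}\underline v_i(t),\qquad\underline v_i(t+1)\ge c\,\av{v_i(t)},\label{wait}\\
\underline v_i(t+3)\ge c\,\beta_{ij}(p{\cdot}t)\,\underline v_j(t),\quad\text{where }\ \beta_{ij}(p)=\int_1^2\av{(a_{ij}+b_{ij})(p{\cdot}s,\cdot)}\,ds.\label{jump}
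\end{gather}
Here~\eqref{wait} comes from (P3) and~\eqref{IU}. For~\eqref{jump}, discard nonnegative terms in the integral equation to get
\[
v_i(t+3)\ge\int_1^2e^{-L(3-s)}P_i(3-s)\big[a_{ij}\,v_j(t+s)+b_{ij}\,v_j(t+s-1)\big]\,ds,
\]
with coefficients evaluated at $p{\cdot}(t+s)$. Then use that $v_j\ge e^{-2L}\underline v_j(t)$ on $[t,t+2]$, and that $P_i(r)z\ge k_1^{-1}\av z$ for $r\ge1$ and $z\ge0$. Note that $j\to i$ is an edge of $\Gamma_\mu$ exactly when $\int\beta_{ij}\,d\mu>0$.

\begin{lema}\label{lpath}
Let $\mu$ be ergodic. There is a $c'>0$ such that, for $\mu$-a.e.\ $p$, every $\ep>0$ and all large $t$, each solution $v\ge0$ along the orbit of $p$ satisfies
\[
\min\,(v_i)_{(1+\ep)t}\ge c'e^{-L\ep t}\av{v_j(t)}
\]
whenever $i$ can be reached from $j$ in $\Gamma_\mu$.
\end{lema}
\begin{proof}
Divide $[t+1,(1+\ep)t-1]$ into $n$ equal intervals. By Birkhoff's theorem, for a.e.\ $p$ and large $t$, the first half of each of them contains, for every edge $k\to l$, a time $s$ with $\beta_{lk}(p{\cdot}s)\ge\frac12\int\beta_{lk}\,d\mu$. Start with the second inequality in~\eqref{wait} and follow a path from $j$ to $i$ with fewer than $n$ edges. Cross the successive edges in successive intervals by~\eqref{jump}, and use the first inequality in~\eqref{wait} during the remaining time.
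\end{proof}

\begin{prop}\label{prates}
For every ergodic $\mu$:
\begin{itemize}
\item[(i)] $\chi(m_I,\mu)=\lambda_I(\mu)$ for each class $I$ of $\Gamma_\mu$;
\item[(ii)] $\chi(m,\mu)=\min\{\lambda_I(\mu)\mid I\text{ is a source}\}$;
\item[(iii)] $\chi(m_*,\mu)=\min\{\lambda_I(\mu)\mid I\text{ is a sink}\}$;
\item[(iv)] $\lambda(\mu)=\max\{\lambda_I(\mu)\mid I\text{ is a class}\}$.
\end{itemize}
\end{prop}
\begin{proof}
Throughout, $p$ is a $\mu$-typical point of $\supp\mu$.

(i) Let $v_t=\Phi_I(t,p)\one$ and $V(t)=\max_j\av{v_j(t)}$. For $t\ge1$ and $0<\eta\le1$, the integral equation on $[t-\eta,t]$ and~\eqref{IU} give
\[
\|v(t)\|\le k_\eta V(t-\eta)+L'\eta\sup_{t-2\le s\le t}\|v(s)\|,
\]
with $L'$ depending only on $\ell$. Suppose that $V(t)=O(e^{\beta t})$, and choose $\eta$ with $L'\eta\,e^{2|\beta|}\le1/2$. Then $e^{-\beta t}\|v(t)\|\le\text{const}+\frac12\sup_{s\le t}e^{-\beta s}\|v(s)\|$, so $\|v(t)\|=O(e^{\beta t})$. Therefore $\limsup t^{-1}\log V(t)=\lambda_I(\mu)$.

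The graph of the subsystem is strongly connected, so Lemma~\ref{lpath} gives $m_I((1+\ep)t,p)\ge c'e^{-L\ep t}V(t)$ for large $t$. Thus $(1+\ep)\chi(m_I,\mu)\ge\lambda_I(\mu)-L\ep$, and we let $\ep\to0$. The reverse inequality is trivial.

(ii) Let $v_t=\Phi(t,p)\one$. For a source $I$ we have $v^I_t=\Phi_I(t,p)\one$, which gives $\le$. Every index is reached from a source, so Lemma~\ref{lpath} gives $m((1+\ep)t,p)\ge c'e^{-L\ep t}\min_Im_I(t,p)$, the minimum being over the sources. Now use (i).

(iii) If $i$ lies in a sink $I$, the solution with data $\one_i$ vanishes outside $I$. Hence $m_*(t,p)\le n\|\Phi_I(t,p)\|$, which gives $\le$. Conversely, take any $i$ and a sink $I$ reached from $i$. By Lemma~\ref{lpath}, the solution with data $\one_i$ has $v^I_{t_0}\gg0$ for some $t_0$. Then $v^I_t\ge c_0\Phi_I(t,p)\one$ for some $c_0>0$ and all $t\ge t_0$, and (i) applies.

(iv) This is the familiar formula for block triangular cocycles. Only $\le$ needs proof. Let $\beta>\max_I\lambda_I(\mu)$. Apply~\eqref{cut} to $1/\|\Phi_I\|$ with a large $T$, and then Birkhoff's theorem. This gives $\|\Phi_I(t-s,p{\cdot}s)\|\le e^{\beta(t-s)+o(t)}$, uniformly for $0\le s\le t$.

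Order the classes so that edges go forward, and let $v_t=\Phi(t,p)\one$. Assume that the components in the classes preceding $I$ are at most $e^{\beta t+o(t)}$. Then $v^I_{k+1}=\Phi_I(1,p{\cdot}k)v^I_k+r_k$ for integers $k\ge0$, with $\|r_k\|\le e^{\beta k+o(k)}$. Summing this recursion gives $\|v^I_k\|\le e^{\beta k+o(k)}$. By induction on the classes, $\lambda(\mu)\le\beta$.
\end{proof}

\begin{lema}\label{lstable}
Let $h\in\G(K)$ have linear part $\ell$. If $\lambda(\mu)<0$ for some ergodic $\mu$, then $u^h(t,p,s\one)\to0$ as $t\to\infty$ for some $p\in K$ and $s>0$.
\end{lema}
\begin{proof}
Choose $T$ such that $M(p)=2\|\Phi(T,p)\|$ satisfies $\int\log M\,d\mu<0$. By (P1) there is an $s_0>0$ with $u^h(T,p,s\one)\le sM(p)\one$ for $p\in K$ and $0\le s\le s_0$. By Birkhoff's theorem there is a $p$ for which $\Pi_N=\prod_{k=0}^{N-1}M(p{\cdot}kT)\to0$. If $s\sup_{N\ge0}\Pi_N\le s_0$, induction gives $u^h(NT,p,s\one)\le s\Pi_N\one$. Continuity takes care of the intermediate times.
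\end{proof}

\section{Robust persistence for quasimonotone parabolic PFDEs}\label{s5}\noindent
We return to the family~\eqref{family}. Let $g$ be the map in~\eqref{eq} and $\ell$ its linear part.

\subsection{The case of an arbitrary compact invariant set}
Consider the following conditions on $\ell$:
\begin{itemize}
\item[(U)] $\lambda_I(\mu)>0$ for every ergodic measure $\mu$ on $K$ and every source $I$ of $\Gamma_\mu$;
\item[(S)] $\lambda_I(\mu)>0$ for every ergodic measure $\mu$ on $K$ and every sink $I$ of $\Gamma_\mu$.
\end{itemize}

\begin{teor}\label{tA}
Let $K$ be a compact $\tau$-invariant set, and assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] The following are equivalent: {\rm(U)} holds; $\ell$ is u-persistent; every element of $\G$ with linear part $\ell$ is robustly u-persistent.
\item[(ii)] The following are equivalent: {\rm(S)} holds; $\ell$ is $s_*$-persistent; $g$ is robustly $s_*$-persistent.
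\item[(iii)] If $\Gamma_\mu$ is the same for all ergodic $\mu$, in particular if $K$ is minimal or uniquely ergodic, then {\rm(ii)} also holds with $s_0$ in place of $s_*$.
\end{itemize}
\end{teor}
\begin{proof}
Fix $T,c>0$. By (P1), the nonnegative maps $s^{-1}u^h(T,p,s\one_I)$ converge to $\Phi(T,p)\one_I$, uniformly in $p$, as $(s,h)\to(0,g)$. Using also (P3), we find a neighborhood $\N$ of $g$ and $s_0,\delta>0$ such that, for $h\in\N$, $0<s\le s_0$, $p\in K$ and all sets of indices $I,J$,
\begin{gather}
\Phi(T,p)\one_I\ge c\,\one_J\quad\Longrightarrow\quad u^h(T,p,s\one_I)\ge\tfrac23\,c\,s\one_J,\label{grow}\\
u^h(t,p,s_0\one_I)\ge\delta\one_I\quad\text{for }0\le t\le T.\label{hold}
\end{gather}

(i) Assume (U). By Proposition~\ref{prates}(ii) and Lemma~\ref{lunif}, $m(T,\cdot)\ge3$ for some $T$. Then~\eqref{grow} gives $u^h(T,p,s\one)\ge2s\one$. By (P2), a solution for $h$ with data $\phi\gg0$ satisfies $v_{kT}\ge s_0\one$ for all large $k$. By~\eqref{hold}, $v_t\ge\delta\one$ for all large $t$. The argument applies to any element of $\G$ with linear part $\ell$, including $\ell$ itself.

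If $\ell$ is u-persistent, then $\liminf_{t\to\infty}s\,m(t,p)\ge\delta$ for all $s>0$ and $p\in K$. So $m(t,p)\to\infty$, and (U) follows from the same two results.

(ii) In the same way, $s_*$-persistence of $\ell$ gives $m_*(t,p)\to\infty$, and hence (S). Assume (S). Then $m_*(T,\cdot)\ge3n$ for some $T$, so for all $p$ and $i$ there is a $j$ with $\Phi(T,p)\one_i\ge3\one_j$. A solution for $h\in\N$ with $\phi\ge0$ and $\phi(0)\ne0$ lies above some $s\one_i$, $s>0$, at time $2$. By~\eqref{grow}, for each large $k$ it lies above some $s_0\one_j$ at time $2+kT$. By~\eqref{hold}, $h$ is $s_*$-persistent. Thus $g$, and likewise $\ell$, is robustly $s_*$-persistent.

Now suppose that $\lambda_I(\mu)\le0$ for a sink $I$ of some $\Gamma_\mu$. By Lemma~\ref{llin} and~\eqref{damp}, each neighborhood of $g$ contains a map $h$ that equals $\ell^\ep$ near $0$, for some $\ep>0$. For a typical $p\in\supp\mu$, the solution for $\ell^\ep$ with data $\one_I$ vanishes outside $I$. Its exponent is $\lambda_I(\mu)-\ep<0$, so it tends to $0$. A small multiple of it is a solution for $h$, and $h$ is not $s_*$-persistent.

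(iii) It remains to deduce robust $s_0$-persistence from (S). For each edge $j\to i$ and each $p$, we have $\beta_{ij}(p{\cdot}t)>0$ at arbitrarily large times. Otherwise $\beta_{ij}$ would vanish on the omega-limit set of $p$, which carries an ergodic measure.

For each $i$ fix a sink $I(i)$ reached from $i$. By~\eqref{wait} and~\eqref{jump}, the open sets $\{p\mid(\Phi(t,p)\one_i)^{I(i)}\gg0\}$ increase with $t$ and cover $K$. Hence, for every large $T$, there is a $c>0$ with $\Phi(T,p)\one_i\ge c\one_{I(i)}$ for all $p$ and $i$. By Proposition~\ref{prates}(i) and Lemma~\ref{lunif}, we may also assume that $\Phi(T,p)\one_I\ge3\one_I$ for all $p$ and all sinks $I$. Apply~\eqref{grow} once with the first inequality and then repeatedly with the second, and finish with~\eqref{hold}.
\end{proof}

\begin{nota}
Theorem~\ref{tA} contains~\cite[Theorem~5.4]{OS}. In the setting of that theorem every ergodic measure has support $K$, and the two families of blocks selected there are the sources and the sinks. By~\cite[Section~4]{OS}, the principal spectrum of a class $I$ has left endpoint $\inf_p\liminf_{t\to\infty}t^{-1}\log\|\Phi_I(t,p)\|$. The choice of norm is immaterial by~\cite[Proposition~4.3]{OS}, since up to constants $\|v\|$ lies between the sup-norm and the $C_\gamma$-norm of $ev$. By Proposition~\ref{prates}(i) and the proof of Lemma~\ref{lunif}, this endpoint is positive exactly when $\lambda_I(\mu)>0$ for all ergodic $\mu$. So the spectral hypotheses of~\cite{OS} are (U) and (S).
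\end{nota}

\subsection{The case of a uniquely ergodic set}
Unlike (S), condition (U) is not necessary for the robust property of a given $g$ (see Remark~\ref{rex}). We have to linearize also along the states above $K$ in which some component is absent.

\begin{defi}
A \emph{boundary measure} is an ergodic measure $\nu$ for the semiflow $(p,\phi)\mapsto(p{\cdot}t,u(t,p,\phi))$ on a compact positively invariant subset of $K\times C_+$, such that $\phi_i=0$ on $\supp\nu$ for some $i$.
\end{defi}

Over $Q=\supp\nu$ we have the element of $\G(Q)$ given by
\[
g_\nu((p,\phi),x,w,\wit w)=g(p,x,\phi(0,x)+w,\phi(-1,x)+\wit w)-g(p,x,\phi(0,x),\phi(-1,x)).
\]
Its linear part is the variational equation along $Q$. Section~\ref{s4} assigns to it a graph $\Gamma_\nu$ and the exponent $\lambda(\nu)$, which is the $\nu$-a.e.\ limit of $t^{-1}\log\|D_\phi u(t,p,\phi)\|$. We shall use a boundedness condition:
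\begin{itemize}
\item[(H3)] For each $R>0$, $u(t,p,R\one)$ is defined and bounded on $\R_+\times K$.
\end{itemize}
It holds if bounded sets of initial data above $K$ have bounded orbits under $\tau$.

\begin{teor}\label{tB}
Let $K$ be a compact $\tau$-invariant set, and assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] If $g$ is u-persistent, then $\lambda(\nu)\ge0$ for every boundary measure $\nu$. If $g$ is robustly u-persistent, these inequalities are strict.
\item[(ii)] If $K$ is uniquely ergodic and {\rm(H3)} holds, then $g$ is robustly u-persistent if and only if $\lambda(\nu)>0$ for every boundary measure $\nu$.
\end{itemize}
\end{teor}
\begin{proof}
(i) It is enough to show that $g^\ep$ is not u-persistent if $\ep\ge0$ and $\ep>\lambda(\nu)$. The linear part of $(g_\nu)^\ep$ has exponent $\lambda(\nu)-\ep<0$. By Lemma~\ref{lstable} there are $(p,\phi)\in Q$ and $s>0$ such that the solution $w$ for $(g_\nu)^\ep$ with data $s\one$ tends to $0$. Let $v_t=u(t,p,\phi)$. With tildes denoting delayed values, $v+w$ solves~\eqref{eq} with the reaction term
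\[
g(p{\cdot}t,x,v+w,\wit v+e^{-\ep}\wit w)-\ep w\ \ge\ g^\ep(p{\cdot}t,x,v+w,\wit v+\wit w).
\]
By (P2), the solution for $g^\ep$ with data $s\one$ is global and lies below $v+w$. One component of $v$ vanishes, so that component of this solution tends to $0$.

(ii) Assume that $\lambda(\nu)>0$ for all boundary measures. We may suppose that $K$ carries a flow. Indeed, the space of complete orbits in $K$, with the shift and the compact-open topology, is a uniquely ergodic compact flow which projects onto $K$. Boundary measures over it project to boundary measures with the same exponent, and robust persistence over it implies robust persistence over $K$. Let $\mu$ be the invariant measure and $K_0=\supp\mu$.

We build lower bounds which are positive in more and more components. The scheme resembles the sequential invasions in~\cite{HS22}, and it uses sub-equilibria in the sense of Chueshov~\cite{Ch}.

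\smallskip\noindent\textbf{Step 1: barriers.}
For $\xi\colon K\to C_+$ put $(\T_t\xi)(p{\cdot}t)=u(t,p,\xi(p))$. This defines a semigroup which preserves order and continuity. Call a continuous $\xi$ a \emph{barrier} if for each $\eta>0$ there is a neighborhood of $g$ in which every global solution with data $\phi\gg0$ satisfies
\[
u^h(t,p,\phi)\ge\xi(p{\cdot}t)-\eta\one\quad\text{for all large }t.
\]
The pointwise maximum of two barriers is a barrier. If $\xi$ is a barrier, so are $\T_T\xi$ and $\max_{0\le t\le T}\T_t\xi$. This follows from (P2), because by (P1) $u^h(t,p,(\xi(p)-\eta\one)^+)\to u(t,p,\xi(p))$ uniformly on $[0,T]\times K$ as $(\eta,h)\to(0,g)$.

\smallskip\noindent\textbf{Step 2: sub-equilibria.}
Let $\xi$ be a continuous \emph{sub-equilibrium}, that is, $\T_t\xi\ge\xi$ for all $t\ge0$. By (H3) and (P1), for $t\ge2$ the values $(\T_t\xi)(p)$ lie in a fixed compact set. They increase with $t$, so they converge in norm to a limit $\xi^*(p)$. The map $\xi^*$ is Borel and $\T_t\xi^*=\xi^*$.

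The set $O_i=\{p\mid\xi_i^*(p)\gg0\}=\bigcup_t\{p\mid(\T_t\xi)_i(p)\gg0\}$ is open, and it is positively invariant by (P3). If $O_i\ne K$, its complement contains an alpha-limit set, and hence contains $K_0$ by unique ergodicity. In that case (P3) forces $\xi_i^*=0$ on $K_0$. So, setting $S(\xi)=\{i\mid O_i=K\}$,
\begin{equation}\label{dich}
\xi_i^*=0\ \text{ on }K_0\quad\text{for every }i\notin S(\xi).
\end{equation}

Call $\xi$ \emph{admissible} if it is a barrier and a sub-equilibrium, and $\xi_i(p)\ll\xi_i^*(p)$ for all $i\in S(\xi)$ and $p\in K_0$. The null map is admissible. Choose an admissible $\xi$ for which $S=S(\xi)$ has the largest cardinality, and write $\xi^k=\T_k\xi$. By (P3), $\xi^k_i\ll\xi_i^*$ on $K_0$ for $i\in S$.

If $S=\{1,\dots,n\}$, the increasing open sets $\{p\mid\xi^k(p)\gg0\}$ cover $K$. Then $\xi^k\ge2\delta\one$ for some $k$ and $\delta>0$. Since $\xi^k$ is a barrier, $g$ is robustly u-persistent. We assume from now on that $S$ is a proper subset, and seek a contradiction.

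\smallskip\noindent\textbf{Step 3: an unstable class.}
By~\eqref{dich}, the image $\nu$ of $\mu$ under $p\mapsto(p,\xi^*(p))$ is a boundary measure. By Proposition~\ref{prates}(iv), $\lambda_I(\nu)>0$ for some class $I$ of $\Gamma_\nu$.

For any $(p,\phi)\in K\times C_+$, define $m_I(T,p,\phi)$ as in Section~\ref{s4}, from the variational equation along $u(\cdot,p,\phi)$. For fixed $T$ this function is continuous, its logarithm is bounded on bounded sets, and
\begin{equation}\label{Du}
D_\phi u(T,p,\phi)\one_I\ge m_I(T,p,\phi)\one_I.
\end{equation}
By Proposition~\ref{prates}(i), we can fix a $T$ as in Lemma~\ref{lweight} such that
\begin{equation}\label{pos}
\int\log m_I(T,p,\xi^*(p))\,d\mu(p)>0.
\end{equation}

No edge of $\Gamma_\nu$ leaves $S$. To see this, let $i\notin S$ and $p\in K_0$. The $i$th component of the solution with data $\xi^*(p)$ is null. Dividing~\eqref{eq} by $t$ and letting $t\to0$, we see that $g_i(p,x,\cdot,\cdot)$ vanishes at $(\xi^*(p)(0,x),\xi^*(p)(-1,x))$. As $g_i\ge0$ on $\R^{2n}_+\cap\{v_i=0\}$, this point is a minimum on that set. Its coordinates $v_j,\wit v_j$ with $j\in S$ are positive, so the corresponding derivatives of $g_i$ vanish. Consequently either $I\subset S$ or $I\cap S=\emptyset$.

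\smallskip\noindent\textbf{Step 4: the case $I\subset S$.}
The function $\delta_k(p)=\min\,(\xi^*(p)-\xi^k(p))^I$ is positive and bounded on $K_0$. Put
\[
r_k(p)=\min_{0\le\theta\le1}m_I\big(T,p,\theta\xi^*(p)+(1-\theta)\xi^k(p)\big).
\]
Since $\xi^k$ is a sub-equilibrium, the mean value formula and~\eqref{Du} give
\[
\xi^*(p{\cdot}T)-\xi^k(p{\cdot}T)\ge u(T,p,\xi^*(p))-u(T,p,\xi^k(p))\ge r_k(p)\,\delta_k(p)\one_I.
\]
Thus $\delta_k(p{\cdot}T)\ge r_k(p)\delta_k(p)$, and Birkhoff's theorem forces $\int\log r_k\,d\mu\le0$. But $r_k(p)\to m_I(T,p,\xi^*(p))$ as $k\to\infty$. By dominated convergence this contradicts~\eqref{pos}.

\smallskip\noindent\textbf{Step 5: the case $I\cap S=\emptyset$.}
By~\eqref{pos} and dominated convergence, we can fix $k$ with $\int\log m_I(T,p,\xi^k(p))\,d\mu>0$. Let $\zeta$ be $\xi^k$ with its components in $I$ replaced by $0$. By~\eqref{dich}, $\zeta=\xi^k$ on $K_0$. So Lemma~\ref{lweight} applies to $r(p)=m_I(T,p,\zeta(p))$, and provides $q$ and $\rho$.

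There are $\eta,s_0>0$ and a neighborhood $\N$ of $g$ such that
\begin{equation}\label{inv}
u^h\big(T,p,(\zeta(p)-\eta\one)^++s\rho(p)\one_I\big)\ge q\,s\,\rho(p{\cdot}T)\one_I
\end{equation}
for $h\in\N$, $p\in K$ and $0\le s\le s_0$. Indeed, the left side is at least
\[
s\rho(p)\int_0^1D_\phi u^h\big(T,p,(\zeta(p)-\eta\one)^++\theta s\rho(p)\one_I\big)\one_I\,d\theta.
\]
The integrand is nonnegative, and it tends uniformly to $D_\phi u(T,p,\zeta(p))\one_I$ as $(\eta,s,h)\to(0,0,g)$. By~\eqref{Du}, it is eventually at least $q^{-1}r(p)\one_I$, which gives~\eqref{inv}.

We claim that $s_0\rho\one_I$ is a barrier. Since $\xi^k$ is one, we can shrink $\N$ so that each global solution for $h\in\N$ with data $\phi\gg0$ satisfies $v_t\ge(\zeta(p{\cdot}t)-\eta\one)^+$ from some time $t_0$ on. As $v_t\gg0$, there is an $s\in(0,s_0]$ with $v_t\ge s\rho(p{\cdot}t)\one_I$ on $[t_0,t_0+T]$. These two bounds concern disjoint sets of components, so $v_t$ dominates their sum. By~\eqref{inv}, the second bound holds on the next interval of length $T$ with $qs$ in place of $s$. Iteration proves the claim.

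Now put
\[
\psi=\max(\xi^k,s_0\rho\one_I),\qquad\Psi=\max_{0\le t\le T}\T_t\psi.
\]
Both are barriers. We have $\T_T\psi\ge\T_T\xi^k\ge\xi^k$, and $\T_T\psi\ge qs_0\rho\one_I$ by~\eqref{inv}. Hence $\T_T\psi\ge\psi$. It follows that $\T_t\Psi\ge\max_{t\le s\le t+T}\T_s\psi\ge\Psi$, so $\Psi$ is a sub-equilibrium. Since $\Psi^*\ge\xi^*$ and $\Psi^*\ge qs_0\rho\one_I$, we get $S(\Psi)\supset S\cup I$.

Finally, $\psi_i\ll\Psi_i^*$ on $K_0$ for each $i\in S(\Psi)$. In fact, on $K_0$ we have $\psi_i=\xi^k_i\ll\xi^*_i$ if $i\in S$, $\psi_i=s_0\rho$ if $i\in I$, and $\psi_i=0$ otherwise. By (P3), $(\T_t\psi)_i\ll\Psi_i^*$ on $K_0$ for all $t\ge0$. As $[0,T]$ is compact, $\Psi_i\ll\Psi_i^*$ on $K_0$. So $\Psi$ is admissible, which contradicts the choice of $\xi$.
\end{proof}

\begin{nota}\label{rex}
Take $\W$ a point, Neumann boundary conditions and $K=\{0\}$. For $\kappa\ge0$ let
\[
f=\big(y_1(1-y_1),\ y_2(\kappa\wit y_1-1-y_2)\big).
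\]
The boundary measures are the Dirac masses at $(0,0)$ and $(1,0)$, with exponents $1$ and $\kappa-1$. So the system is robustly u-persistent exactly when $\kappa>1$, and it is not u-persistent when $\kappa<1$. Its linear part does not depend on $\kappa$ and violates (U).

Without robustness, a null exponent decides nothing. The scalar terms $f=y^3-y^5$ and $f=-y^3$ both have a single boundary measure, with exponent $0$, and only the first is u-persistent.
\end{nota}

\subsection{Minimality cannot replace unique ergodicity}
The base flow in our last result is a skew-product of the kind introduced by Furstenberg~\cite{F}.

\begin{teor}\label{tC}
There are a minimal distal flow $\W$ and a family~\eqref{family}, with $n=2$, Neumann boundary conditions and $f$ polynomial in $y$, such that $K=\W\times\{0\}$ satisfies {\rm(H1)--(H3)}, every boundary measure has a positive exponent, and yet some solution with data $\phi\gg0$ tends to $0$.
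\end{teor}
\begin{proof}
For $k\ge0$ let $J_k=[k^3,(k+1)^3]$, of length $l_k$. Choose $q_k>(k+1)^3$ with $\sum_kl_k/q_k\le1/100$. Let $\mathbb T=\R/2\pi\Z$. Define continuous maps $H_k\colon\R/q_k\Z\to\mathbb T$ by $H_k(t)=2\pi(t-k^3)/l_k$ on $J_k$, and $H_k=0$ on the rest of $[0,q_k]$. Let $G$ be the closure of $\{(t\bmod q_k)_k\mid t\in\R\}$ in $\prod_k\R/q_k\Z$. On $G\times\mathbb T$ consider the flow
\[
(z,\theta){\cdot}t=\Big((z_k+t)_k,\ \theta+\sum_k\big[H_k(z_k+t)-H_k(z_k)\big]\Big).
\]
It is continuous, because the $k$th term has size at most $2\pi|t|/l_k$ and $\sum1/l_k<\infty$. It is distal, being a group extension of a translation flow. Hence the orbit closure $\W$ of $\w_0=(0,0)$ is minimal (Ellis~\cite{E}). Put
\begin{gather*}
a_1(\theta)=1-2\pi\max(\sin\theta,0),\qquad a_2(\theta)=1-2\pi\max(-\sin\theta,0),\\
f_1=a_1(\theta)\,y_1+y_2^3-2y_1^3,\qquad f_2=a_2(\theta)\,y_2+y_1^3-2y_2^3.
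\end{gather*}
Each $a_i$ takes values in $[1-2\pi,1]$ and has mean $-1$ on $\mathbb T$, while $\max(a_1,a_2)\equiv1$. With $e_i=1$ we have $g=f$. Conditions (H1) and (H2) are clear, and (H3) holds because $R\one$ is a supersolution for $R\ge1$.

If one component of a solution vanishes identically, so does the other. So each boundary measure is $\mu\times\delta_0$ with $\mu$ ergodic on $\W$, and its exponent is $\max_i\int a_i\,d\mu$. The projection of $\mu$ to $G$ is the Haar measure. By the Borel--Cantelli lemma, $H(z)=\sum_kH_k(z_k)$ is a.e.\ a finite sum, and it vanishes on a set of measure at least $99/100$. The function $\theta-H(z)$ is invariant, hence a.e.\ equal to a constant $\theta_0$. If $i$ is such that $a_i(\theta_0)=1$, then $\int a_i\,d\mu\ge1-2\pi/100>0$.

Along the orbit of $\w_0$ the angle is $\theta(t)=\sum_kH_k(t)$. The set $E=\bigcup_{k\ge0}\bigcup_{j\ge1}(J_k+jq_k)$ meets $[0,t]$ in measure at most $\sum_kl_k\,t/q_k\le t/100$. For $t\in J_k\setminus E$ we have $\theta(t)=2\pi(t-k^3)/l_k$. Since $l_k=o(k^3)$ and $2\pi/100<1/10$, there is a $c>0$ with
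\[
\Big|\,t+\int_0^ta_i(\theta(r))\,dr\Big|\le\frac t{10}+c,\qquad t\ge0,\ i=1,2.
\]
Therefore the functions $y_i(t)=s\exp\big(t/4+\int_0^ta_i(\theta(r))\,dr\big)$ satisfy
\[
s\,e^{-c-17t/20}\le y_i(t)\le s\,e^{c-13t/20}.
\]
For small $s>0$ this gives $y_i/4\ge y_j^3$ for all $t\ge0$ and all $i,j$. Then $y_i'=a_iy_i+y_i/4\ge f_i$, so $y$ is a supersolution. By (P2), the solution for $\w_0$ with data $s\one$ tends to $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ch} I. Chueshov, \emph{Monotone Random Systems: Theory and Applications}, Lecture Notes in Math. 1779, Springer, 2002.
\bibitem{DS} E.B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} 59 (1984), 335--395.
\bibitem{E} R. Ellis, \emph{Lectures on Topological Dynamics}, Benjamin, 1969.
\bibitem{F} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961), 573--601.
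\bibitem{HS10} J. Hofbauer, S.J. Schreiber, Robust permanence for interacting structured populations, \emph{J. Differential Equations} 248 (2010), 1955--1971.
\bibitem{HS22} J. Hofbauer, S.J. Schreiber, Permanence via invasion graphs: incorporating community assembly into modern coexistence theory, \emph{J. Math. Biol.} 85 (2022), article 54.
\bibitem{MS} R.H. Martin, H.L. Smith, Abstract functional differential equations and reaction-diffusion systems, \emph{Trans. Amer. Math. Soc.} 321 (1990), 1--44.
\bibitem{MSZ} J. Mierczy\'nski, W. Shen, X.-Q. Zhao, Uniform persistence for nonautonomous and random parabolic Kolmogorov systems, \emph{J. Differential Equations} 204 (2004), 471--510.
\bibitem{NOS} S. Novo, R. Obaya, A.M. Sanz, Uniform persistence and upper Lyapunov exponents for monotone skew-product semiflows, \emph{Nonlinearity} 26 (2013), 2409--2440.
\bibitem{OS16} R. Obaya, A.M. Sanz, Uniform and strict persistence in monotone skew-product semiflows with applications to non-autonomous Nicholson systems, \emph{J. Differential Equations} 261 (2016), 4135--4163.
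\bibitem{OS18} R. Obaya, A.M. Sanz, Is uniform persistence a robust property in almost periodic models? A well-behaved family: almost periodic Nicholson systems, arXiv:1709.07692.
\bibitem{OS} R. Obaya, A.M. Sanz, Persistence in non-autonomous quasimonotone parabolic partial functional differential equations with delay, arXiv:1808.04319.
\bibitem{PS} C. Pugh, M. Shub, Ergodic elements of ergodic actions, \emph{Compositio Math.} 23 (1971), 115--122.
\bibitem{S98} S.J. Schreiber, On growth rates of subadditive functions for semiflows, \emph{J. Differential Equations} 148 (1998), 334--350.
\bibitem{S00} S.J. Schreiber, Criteria for $C^r$ robust permanence, \emph{J. Differential Equations} 162 (2000), 400--426.
\bibitem{SS} R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, \emph{Nonlinearity} 13 (2000), 113--143.
\bibitem{TW} C.C. Travis, G.F. Webb, Existence and stability for partial functional differential equations, \emph{Trans. Amer. Math. Soc.} 200 (1974), 395--418.
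\end{thebibliography}
\end{document}
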